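\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Fb}{\overline{F}}

\begin{document}

\title[Renewal contact process on finite graphs]{A short proof of the size threshold for the heavy-tailed renewal contact process on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the contact process on a connected graph with $k$ sites, with infection rate $\lambda>0$ and with cures given by independent renewal processes whose waiting times have tail $t^{-\alpha}L(t)$, where $L$ is slowly varying. For $1/2<\alpha<1$, Fontes, Gomes and Sanchis proved that the infection survives with positive probability if $k>1/(1-\alpha)$, and dies out if $k<2+(2\alpha-1)/[(1-\alpha)(2-\alpha)]$. We give a short, self-contained proof of their theorem, which uses neither the strong renewal theorem nor the Dynkin--Lamperti theorem. Both parts are decided by one series: the expected number of unit time intervals in which every site is cured. The proof works for all $0<\alpha<1$, and gives extinction whenever $k<1/(1-\alpha)$.
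\end{abstract}

\maketitle

\noindent AMS 2020 Subject Classifications: 60K35; 60K05; 82B43

\noindent Keywords and Phrases: Contact process; Renewal process; Phase transition; Heavy tails

\section{Introduction}

\noindent In the renewal contact process, introduced in \cite{FMMV,FMV}, the Poisson cure marks of the Harris model are replaced by renewal processes. Its behavior depends on the tail of the time between cures. If this time has a finite moment of order greater than one, the infection on $\Z^d$ dies out for small infection rates \cite{FMUV}. If the tail is mildly regular and heavier than $t^{-\alpha}$ for some $\alpha<1$, the infection can survive at every positive rate \cite{FMMV}.

Fontes, Gomes and Sanchis \cite{FGS} found that heavy tails allow survival even on a finite graph. They bounded the critical number of sites from above and below, leaving at most one size undecided. Their survival proof combines the strong renewal theorem with a scheme of polynomial and logarithmic time scales. Their extinction proof compares the lengths of successive random intervals with a product of independent variables. This requires the Dynkin--Lamperti theorem, a discretized domination argument, and an integral inequality for a logarithmic moment. Kurt, Reitmeier and T\'obi\'as \cite{KRT} followed this strategy to obtain the same two bounds for a model with dormancy. We know of no other proof.

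Our argument rests on one series. Let $p_n$ be the probability that a given site has a cure mark in $(n,n+1]$. On a graph with $k$ sites, $\sum_n p_n^k$ is the expected number of these intervals in which every site is cured. If the series diverges, there are infinitely many intervals of length two in which every site is cured, and one of them ends the infection. If it converges, a union bound shows that the infection may reoccupy the whole graph again and again. To decide which case holds we need only an $\ell^k$ norm of $(p_n)$, which is much easier to estimate than the individual terms.

Two ideas are kept from \cite{FGS}. For survival, one site holds the infection until an interval free of cures lets it spread everywhere. For extinction, one looks for intervals of bounded length in which all sites are cured. The other tools are classical. For integer waiting times, the series above is the usual recurrence test for an intersection of independent renewal processes; see for instance \cite{AB}. Proposition~\ref{pr: recurrence} adapts the last-visit argument of the Chung--Fuchs recurrence theory for random walks \cite{CF}. The smoothing step in Proposition~\ref{pr: finite} is the standard proof of Esseen's concentration inequality \cite{Es}. All of these steps are carried out in full below.

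\smallskip

Section~2 defines the model and states the result, Theorem~\ref{th: main}. Survival is proved in Section~3 and extinction in Section~4.

\section{Preliminaries and Main Result}

\noindent Let $\mu$ be a probability distribution on $[0,\infty)$, arithmetic or not, with
\begin{equation}\label{eq: tail}
\Fb(t):=\mu(t,\infty)=t^{-\alpha}L(t),\qquad t>0,
\end{equation}
where $0<\alpha<1$ and $L$ is slowly varying; we also set $\Fb(0)=\mu(0,\infty)$. Recall that, for each $\epsilon>0$, we have $t^{-\epsilon}\le L(t)\le t^{\epsilon}$ for all large $t$ \cite[Section VIII.8]{F}.

Let $T_1,T_2,\dots$ be independent with law $\mu$, and put $S_0=0$, $S_j=T_1+\dots+T_j$ and $R=\{S_j:j\ge0\}$. The \emph{renewal property} says that, if $\sigma$ is the first point of a translate $s+R$ after a fixed time, then $(s+R)\cap[\sigma,\infty)=\sigma+R'$, where $R'$ is a copy of $R$ independent of $\sigma$. For $n\in\Z$, let
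\[
I_n=(n,n+1],\qquad p_n=P(R\cap I_n\neq\emptyset),
\]
so that $p_{-1}=1$ and $p_n=0$ for $n<-1$. The renewal measure $U(B)=\sum_{j\ge0}P(S_j\in B)$ is finite on bounded sets. Restarting $(S_j)$ at its first visit to $I_n$ gives
\begin{equation}\label{eq: U}
p_n\le U(I_n)\le U([0,1])\,p_n .
\end{equation}

We turn to the model. Fix a finite connected graph $G=(V,E)$, a site $v_0\in V$ and $\lambda>0$. Each site $x$ carries a copy $R_x$ of $R$, whose points are its \emph{cure marks}. Each edge carries a Poisson process of rate $\lambda$, whose points are its \emph{transmission marks}. All these processes are independent. As in the usual graphical construction, a \emph{path} is a right-continuous step function $\gamma:[0,t]\to V$ such that
\begin{itemize}
\item each jump of $\gamma$ is along an edge, at a transmission mark of that edge;
\item $u$ is not a cure mark of $\gamma(u)$, for any $u\in(0,t]$.
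\end{itemize}
The infected set $\zeta_t$ consists of the endpoints $\gamma(t)$ of the paths with $\gamma(0)=v_0$. We write $\mathcal S=\{\zeta_t\ne\emptyset,\ \forall t>0\}$ for the event of survival.

\begin{theorem}\label{th: main}
Let $\mu$ satisfy \eqref{eq: tail} with $0<\alpha<1$, and let $G=(V,E)$ be finite and connected. Then, for every $\lambda>0$,
\begin{enumerate}
\item $P(\mathcal S)=0$ if $|V|<1/(1-\alpha)$;
\item $P(\mathcal S)>0$ if $|V|>1/(1-\alpha)$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item This contains the main theorem of \cite{FGS}. The survival condition is the same, and for $1/2<\alpha<1$ the extinction bound given there is
\[
2+\frac{2\alpha-1}{(1-\alpha)(2-\alpha)}
=\frac1{1-\alpha}-\frac{2\alpha-1}{2-\alpha}<\frac1{1-\alpha}.
\]
\item The inequalities in the theorem are used only in Propositions~\ref{pr: finite} and~\ref{pr: infinite}. The rest of the proof shows that $P(\mathcal S)>0$ if and only if $\sum_n p_n^{|V|}<\infty$. For $\alpha>1/2$ this also settles the case of equality, if one invokes the strong renewal theorem
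\[
U(I_n)\sim\frac{\sin\pi\alpha}{\pi}\,\frac{n^{\alpha-1}}{L(n)}.
\]
The latter holds for non-arithmetic $\mu$ \cite{Er}, and for arithmetic $\mu$ when the span is taken as the unit of time \cite{GL}. By \eqref{eq: U}, if $|V|=1/(1-\alpha)\ge3$, then $P(\mathcal S)>0$ exactly when $\sum_{n\ge1}n^{-1}L(n)^{-|V|}<\infty$.
\end{enumerate}
\end{remark}

From now on $k=|V|$. A single site loses the infection at its first cure, so we assume $k\ge2$. We write $k'=k/(k-1)$ and $\ell^k=\ell^k(\Z)$. Both parts of the proof use the following fact:
\begin{equation}\label{eq: shift}
a\in\ell^k,\ b\in\ell^{k'}\quad\Longrightarrow\quad
\lim_{|m|\to\infty}\sum_{n\in\Z}a_{n+m}\,b_n=0 .
\end{equation}
This is clear for finitely supported sequences. The general case follows by truncating $a$ and $b$, since H\"older's inequality bounds the error uniformly in $m$.

\section{Survival}

\noindent This section proves item (2) of Theorem~\ref{th: main}. We first show that $p=(p_n)$ belongs to $\ell^k$. We then bound the probability that, starting from time $n$, every site is cured before the infection has had a chance to spread over the graph. The sum of these probabilities over $n$ is small when the first cure of $v_0$ comes late.

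\begin{proposition}\label{pr: finite}
If $k>1/(1-\alpha)$, then $p\in\ell^k$.
\end{proposition}

\begin{proof}
Choose $\beta$ with $\alpha<\beta<1-1/k$, and let $\varphi$ be the characteristic function of $\mu$. For $\theta\ne0$ put $t=1/|\theta|$. If $3t<T_1\le4t$ and $T_2\le t$, then $|\theta|(T_1-T_2)$ lies in $[2,4]$, where the cosine is negative. Hence
\[
1-|\varphi(\theta)|^2=\EE\big[1-\cos(\theta(T_1-T_2))\big]
\ge\big(\Fb(3t)-\Fb(4t)\big)\big(1-\Fb(t)\big).
\]
As $t\to\infty$, the right side is asymptotic to $(3^{-\alpha}-4^{-\alpha})t^{-\alpha}L(t)$, so it eventually exceeds $2t^{-\beta}$. Thus there is $\delta\in(0,1]$ such that $|\varphi(\theta)|\le e^{-|\theta|^\beta}$ for $|\theta|\le\delta$.

The function
\[
g(y)=\frac2\delta\int_{-\delta}^{\delta}\Big(1-\frac{|\theta|}\delta\Big)e^{i\theta y}\,d\theta
=\frac{4(1-\cos\delta y)}{\delta^2y^2}
\]
is nonnegative, and the integral shows that $g\ge2\cos1>1$ on $[0,1]$. So, for $j\ge1$ and $n\in\Z$,
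\[
q_j(n):=P(S_j\in I_n)\le\EE[g(S_j-n)]
\le\frac2\delta\int_{-\infty}^{\infty}e^{-j|\theta|^\beta}d\theta=Cj^{-1/\beta},
\]
where $C$ depends on neither $j$ nor $n$. Since $\sum_nq_j(n)=1$, we get $\|q_j\|_k^k\le(Cj^{-1/\beta})^{k-1}$. Finally $p_n\le\sum_{j\ge1}q_j(n)$ for $n\ge0$, and the triangle inequality gives
\[
\|p\|_k\le1+\sum_{j\ge1}\big(Cj^{-1/\beta}\big)^{1-1/k}<\infty. \qedhere
\]
\end{proof}

For $n\ge0$, split $I_n$ into $k$ consecutive intervals of equal length. Call $I_n$ \emph{good} if it contains no cure mark of any site, and each of its $k$ parts contains a transmission mark of every edge. During each part of a good interval, the infection reaches all neighbors of the infected set. As $G$ is connected,
\begin{equation}\label{eq: spread}
\zeta_n\neq\emptyset\ \text{ and }\ I_n\text{ good}\quad\Longrightarrow\quad\zeta_{n+1}=V.
\end{equation}
Given numbers $s_x\ge0$, $x\in V$, the system with \emph{delays} $(s_x)$ is the one in which $x$ has cure marks $s_x+R_x$.

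\begin{lemma}\label{lm: good}
There is $\rho\in(0,1)$ such that the following holds for all delays. If $H$ is a finite set of nonnegative integers and no $I_n$, $n\in H$, contains a delay, then the probability that none of these intervals is good is at most $\rho^{|H|}$.
\end{lemma}

\begin{proof}
The number $c=\inf_{u\ge0}\Fb(u+1)/\Fb(u)$ is positive. Indeed, the ratio is always at least $\Fb(u+1)>0$, and for $u\ge1$ it is at least $\Fb(2u)/\Fb(u)$, which tends to $2^{-\alpha}$.

Take $n\in H$ and condition on all marks up to time $n$. A site with $s_x>n+1$ has no cure mark in $I_n$. Any other site has $s_x\le n$. If its latest cure mark is at $n-u$, then it has none in $I_n$ with conditional probability $\Fb(u+1)/\Fb(u)\ge c$. By independence of the processes, $I_n$ is good with conditional probability at least
\[
1-\rho:=c^k\big(1-e^{-\lambda/k}\big)^{k|E|}.
\]
Apply this to the elements of $H$ in increasing order.
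\end{proof}

For $s>1$, let $P_s$ be the law of the system with delay $s$ at $v_0$ and delay $0$ elsewhere. At positive times, this is the original system conditioned on the first waiting time of $v_0$ being $s$.

Given an integer $n\ge0$, let $\sigma_x$ be the first cure mark of $x$ in $(n,\infty)$. Define $J_x\ge0$ by $\sigma_x\in I_{n+J_x}$, let $J=\max_xJ_x$, and set
\[
D_n=\{\text{there is no good }I_i\text{ with }n\le i<n+J\}.
\]
To estimate its probability, put $r=\rho^{1/k}$ and
\[
w_n=\sum_{j\ge0}r^jp_{n+j},\qquad n\in\Z.
\]

\begin{proposition}\label{pr: D}
For $n\ge0$, $s>1$ and $m=\lfloor s\rfloor$,
\[
P_s(D_n)\le\rho^{-k}\,(w_{n-m-1}+w_{n-m})\,w_n^{k-1}.
\]
\end{proposition}

\begin{proof}
Condition on $(\sigma_x)_{x\in V}$, which determines $J$. By the renewal property, the marks after time $n$ are distributed as in the system with delays $(\sigma_x)$. At most $k$ of the $J$ intervals in the definition of $D_n$ contain a delay. Lemma~\ref{lm: good}, the inequality $kJ\ge\sum_xJ_x$ and the independence of the $J_x$ give
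\[
P_s(D_n)\le\EE_s\big[\rho^{J-k}\big]\le\rho^{-k}\prod_{x\in V}\EE_s\big[r^{J_x}\big].
\]
For $x\ne v_0$ we have $P_s(J_x=j)\le p_{n+j}$, so the corresponding factor is at most $w_n$. Since $I_{n+j}-s\subset I_{n+j-m-1}\cup I_{n+j-m}$, the factor of $v_0$ is likewise at most $w_{n-m-1}+w_{n-m}$.
\end{proof}

\subsection{Proof of item (2) of Theorem \ref{th: main}}
Suppose that $\zeta_n=V$ and that $D_n$ does not occur, so that some $I_i$ with $n\le i<n+J$ is good. A site with $J_x=J$ has no cure mark in $(n,n+J]$, and is therefore still infected at time $i$. By \eqref{eq: spread}, $\zeta_{i+1}=V$.

If $I_0$ is good, then $\zeta_1=V$. If in addition no $D_n$ occurs, the step above can be repeated forever, and the infection survives. Lemma~\ref{lm: good} with $H=\{0\}$ and Proposition~\ref{pr: D} now give, for $s>1$ and $m=\lfloor s\rfloor$,
\[
P_s(\mathcal S)\ge1-\rho-\rho^{-k}\sum_{n\ge0}(w_{n-m-1}+w_{n-m})\,w_n^{k-1}.
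\]
By Proposition~\ref{pr: finite}, $\|w\|_k\le\|p\|_k/(1-r)<\infty$, and hence $(w_n^{k-1})\in\ell^{k'}$. By \eqref{eq: shift}, the sum tends to $0$ as $s\to\infty$. So $P_s(\mathcal S)>0$ for all large $s$. Since $\mu$ has unbounded support,
\[
P(\mathcal S)\ge\int_{(1,\infty)}P_s(\mathcal S)\,\mu(ds)>0,
\]
which proves item (2). \qed

\section{Extinction}

\noindent This section proves item (1) of Theorem~\ref{th: main}. We show that $\sum_np_n^k$ diverges, and deduce that infinitely many intervals of length two contain a cure mark of every site. Almost surely one of them contains no transmission mark.

\begin{proposition}\label{pr: infinite}
If $k<1/(1-\alpha)$, then $p\notin\ell^k$.
\end{proposition}

\begin{proof}
Let $m\ge0$ be an integer. Almost surely, exactly one $j$ satisfies $S_j\le m+1<S_{j+1}$. Summing over $j$ and using \eqref{eq: U}, we get
\[
1=\int_{[0,m+1]}\Fb(m+1-t)\,U(dt)\le U([0,1])\sum_{i\ge0}p_{m-i}\,\Fb(i).
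\]
The hypothesis is equivalent to $\alpha k'>1$, so $\sum_{i\ge0}\Fb(i)^{k'}<\infty$. If $p$ were in $\ell^k$, the right side would tend to $0$ as $m\to\infty$ by \eqref{eq: shift}, a contradiction.
\end{proof}

For $n\ge0$, consider the events
\begin{align*}
A_n&=\{\text{every site has a cure mark in }(n,n+1]\},\\
B_n&=\{\text{every site has a cure mark in }(n,n+2]\}.
\end{align*}
By independence, $P(A_n)=p_n^k$.

\begin{proposition}\label{pr: recurrence}
If $p\notin\ell^k$, then almost surely infinitely many $B_n$ occur.
\end{proposition}

\begin{proof}
Fix an integer $m\ge0$, and let $\eta$ be the probability that no $B_j$ with $j\ge m$ occurs. It suffices to show that $\eta=0$.

Given $n\ge0$, restart each $R_x$ at its first mark $\sigma_x$ in $(n,\infty)$, writing $R_x\cap[\sigma_x,\infty)=\sigma_x+R_x'$. The family $(R'_x)$ has the law of $(R_x)$, and is independent of $A_n=\{\sigma_x\in I_n,\ \forall x\}$. Define $B_j'$ from $(R'_x)$ as $B_j$ was defined from $(R_x)$.

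Suppose that $A_n$ and $A_i$ both occur, with $i>n+m$. Then every $R'_x$ meets
\[
(i-\sigma_x,\,i+1-\sigma_x]\subset(i-n-1,\,i-n+1],
\]
so $B'_j$ occurs for $j=i-n-1\ge m$. Consequently the event $C_n=A_n\cap\bigcap_{i>n+m}A_i^c$ satisfies
\[
P(C_n)\ge P\Big(A_n\cap\bigcap_{j\ge m}(B'_j)^c\Big)=\eta\,p_n^k .
\]
The events $C_n$ and $C_i$ are disjoint when $i>n+m$, so at most $m+1$ of them occur together. Therefore
\[
\eta\sum_{n\ge0}p_n^k\le\sum_{n\ge0}P(C_n)\le m+1,
\]
and the divergence of the series forces $\eta=0$.
\end{proof}

\subsection{Proof of item (1) of Theorem \ref{th: main}}
Condition on all cure marks. By Propositions~\ref{pr: infinite} and~\ref{pr: recurrence}, we can almost surely select infinitely many disjoint intervals $(n,n+2]$, each containing a cure mark of every site. These intervals are free of transmission marks independently, each with probability $e^{-2\lambda|E|}>0$, so almost surely one of them is. A path crossing that interval would stay at a single site and meet one of its cure marks. No such path exists, and hence $P(\mathcal S)=0$. \qed

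\begin{thebibliography}{99}

\bibitem{AB} K. S. Alexander and Q. Berger.
Local asymptotics for the first intersection of two independent renewals.
\emph{Electron. J. Probab.} \textbf{21} (2016). arXiv:1603.05531.

\bibitem{CF} K. L. Chung and W. H. J. Fuchs.
On the distribution of values of sums of random variables.
\emph{Mem. Amer. Math. Soc.} \textbf{6} (1951).

\bibitem{Er} K. B. Erickson.
Strong renewal theorems with infinite mean.
\emph{Trans. Amer. Math. Soc.} \textbf{151} (1970), 263--291.

\bibitem{Es} C.-G. Esseen.
On the Kolmogorov--Rogozin inequality for the concentration function.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{5} (1966), 210--216.

\bibitem{F} W. Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed.
Wiley, New York, 1971.

\bibitem{FGS} L. R. Fontes, P. A. Gomes and R. Sanchis.
Contact process under heavy-tailed renewals on finite graphs.
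\emph{Bernoulli} \textbf{27} (2021), 1745--1763. arXiv:1907.00290.

\bibitem{FMMV} L. R. Fontes, D. H. U. Marchetti, T. S. Mountford and M. E. Vares.
Contact process under renewals I.
\emph{Stochastic Process. Appl.} \textbf{129} (2019), 2903--2911.

\bibitem{FMUV} L. R. Fontes, T. S. Mountford, D. Ungaretti and M. E. Vares.
Renewal contact processes: phase transition and survival.
\emph{Stochastic Process. Appl.} \textbf{161} (2023), 102--136.

\bibitem{FMV} L. R. Fontes, T. S. Mountford and M. E. Vares.
Contact process under renewals II.
\emph{Stochastic Process. Appl.} \textbf{130} (2020), 1103--1118.

\bibitem{GL} A. Garsia and J. Lamperti.
A discrete renewal theorem with infinite mean.
\emph{Comment. Math. Helv.} \textbf{37} (1962/63), 221--234.

\bibitem{KRT} N. Kurt, M. Reitmeier and A. T\'obi\'as.
Renewal contact process with dormancy.
arXiv:2410.20863.

\end{thebibliography}

\end{document}
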